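\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Radial graphs of prescribed curvature]{Radial graphs of prescribed curvature:\\ a counterexample and a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 35J60}

\begin{abstract}
A theorem of Cruz asserts that, over a mean convex domain in an open hemisphere of $\mathbb S^n$, a suitable subsolution yields a radial graph with prescribed $r$-th mean curvature and prescribed boundary. We show that this is false for $2\le r\le n-1$, even when the curvature is constant, the domain is convex and the subsolution is strictly convex. We then give a short proof of a corrected theorem. It covers small curvature, the case $r=n$, and the whole of Cruz's application to constant scalar curvature.
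\end{abstract}

\maketitle

\section{Introduction}

Given a closed submanifold $\Lambda\subset\R^{n+1}$ of codimension two, the Plateau problem for a curvature function asks for a hypersurface spanning $\Lambda$ on which that function takes prescribed values. For graphs this is a Dirichlet problem. Serrin \cite{Se} studied it for the mean curvature, for both vertical and radial graphs. Caffarelli, Nirenberg and Spruck \cite{CNS5} and Ivochkina \cite{Iv} treated higher order curvatures of vertical graphs. Guan and Spruck \cite{GS} obtained radial graphs of constant Gauss curvature from a subsolution, and the locally convex theory was continued in \cite{Gu,Su,Sui}. Cruz \cite{Cr} stated a corresponding theorem for solutions that need not be convex. An analogue for the mean curvature, which we do not discuss, is stated in \cite{CCO}.

Our purpose was to simplify the proof of Cruz's theorem. \emph{That theorem is false as stated, so it cannot be proved at full strength.} We give a counterexample, and a short proof of the part we can save.

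Let $\Omega\subset\mathbb S^n$ be a smooth domain and $\cC=\{\rho x:\rho>0,\ x\in\Omega\}$ the cone over it. A radial graph is a hypersurface $\Sigma=\{\rho(x)x:x\in\bar\Omega\}$ with $\rho>0$. Its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are signed so that they equal $1$ on $\mathbb S^n$. Let $S_j$ be the elementary symmetric functions, fix $2\le r\le n$, and put
\[
H_r=S_r\Big/\binom nr,\qquad \Gamma_r=\{S_1>0,\dots,S_r>0\},\qquad f=H_r^{1/r}\ \text{ on }\Gamma_r .
\]
We call $\Sigma$ \emph{admissible} if $\kappa\in\Gamma_r$ everywhere. Given a smooth radial graph $\Lambda$ over $\partial\Omega$ and a smooth function $\Psi>0$ on $\bar\cC\setminus\{0\}$, the problem is
\begin{equation}\label{P}
H_r(\kappa)=\Psi^r\ \text{ on }\Sigma,\qquad \partial\Sigma=\Lambda .
\end{equation}
The hypotheses are the following.
\begin{itemize}
\item[(A)] $\bar\Omega\subset\{x_{n+1}>0\}$, and $\partial\Omega$ has nonnegative mean curvature with respect to the inner normal.
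\item[(B)] There is a smooth admissible radial graph $\bar\Sigma=\{\bar\rho(x)x\}$ with boundary $\Lambda$ whose principal curvatures $\bar\kappa$ are positive along $\Lambda$ and satisfy $f(\bar\kappa)>\Psi$ on $\bar\Sigma\setminus\Lambda$.
\end{itemize}
Theorem 1.1 of \cite{Cr} asserts that (A) and (B) imply the solvability of \eqref{P} whenever $\Psi(\rho x)=\psi(x)^{1/r}$ is independent of $\rho$.

\begin{theorem}\label{counter}
Let $2\le r\le n-1$. There are a convex domain $\Omega$, a constant $\Psi>0$ and a strictly convex $\bar\Sigma$ satisfying {\rm(A)} and {\rm(B)} for which \eqref{P} has no admissible solution $\rho\in C^2(\Omega)\cap C^0(\bar\Omega)$. If $r=2$, it has no solution in this class at all.
\end{theorem}

The gap in \cite{Cr} is in the interior gradient estimate. That estimate rests on inequality (3.1) there, $\partial_\rho(\rho\Upsilon)\le0$, which is applied to $\Upsilon=t\psi+(1-t)(\bar\rho/\rho)^3\psi$. At $t=1$ the derivative equals $\psi>0$.

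To state the corrected theorem, let $\cR$ be the compact set of points $X=\rho x$ with $x\in\bar\Omega$, $\rho\le\bar\rho(x)$ and $X_{n+1}\ge\min_\Lambda X_{n+1}$.

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}. Then \eqref{P} has a smooth admissible solution with $\rho\le\bar\rho$ in each of the following cases:
\begin{itemize}
\item[(i)] $|D\Psi|\le M$ and $\partial_\rho(\rho\Psi)\le\varepsilon_0$ on $\cR$, where $M$ is arbitrary and $\varepsilon_0>0$ depends only on $\Omega$, $\bar\Sigma$ and $M$;
\item[(ii)] $r=n$;
\item[(iii)] $\bar\rho\equiv1$ and $\Psi$ is constant.
\end{itemize}
\end{theorem}

Case (i) contains the monotonicity condition $\partial_\rho(\rho\Psi)\le0$ of \cite{CNS4}. It also shows that Cruz's statement becomes true when $\psi$ is replaced by $s\psi$ with $s>0$ small. Case (ii) is his statement for $r=n$, which belongs to the known convex theory \cite{GS,Gu}. Since the scalar curvature is $n(n-1)H_2$, case (iii) recovers \cite[Corollary 1.2]{Cr} in full.

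\begin{corollary}
If $\Omega$ satisfies {\rm(A)} and $0<R<n(n-1)$, then $\partial\Omega$ bounds a smooth radial graph over $\Omega$ with scalar curvature $R$.
\end{corollary}

The longest part of \cite{Cr} is the boundary estimate for second derivatives, Theorem 1.3 there. It survives, and it does not need (A). We state it with the bounds used in its proof made explicit.

\begin{theorem}\label{bdry}
Assume {\rm(B)}, and let $\rho\in C^3(\Omega)\cap C^2(\bar\Omega)$ be an admissible solution of \eqref{P} with $\rho\le\bar\rho$. Then $|\kappa|\le C$ on $\Lambda$, where $C$ depends only on $\Omega$, $\bar\Sigma$, $\|\log\rho\|_{C^1}$ and bounds for $\Psi$, $1/\Psi$ and $|D\Psi|$ on $\Sigma$.
\end{theorem}

The ideas behind Theorem \ref{bdry} are not ours. Adding squares of tangential derivatives is due to Ivochkina \cite{Iv}, the barrier term $td-Nd^2$ to Guan \cite{Gu}, and the minimization used for the double normal derivative to Trudinger \cite{Tr}. Cruz combined them for radial graphs. Our proof is shorter for two reasons. First, we use Ivochkina's inequality in a form that treats all indices alike, which removes the case analysis and the appendix of \cite{Cr}. Second, we compute on $\Sigma$, where the mixed and double normal estimates follow from one lemma about vector fields. The interior estimates adapt \cite{CNS4}, and the continuity and degree scheme follows \cite{Su,Cr}. All estimates up to second order are proved here.

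Section \ref{s2} collects formulas and Section \ref{s3} contains the estimates. Theorem \ref{main} is proved in Section \ref{s4}. Theorem \ref{counter} is proved in Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}.

\section{Preliminaries}\label{s2}

We use the standard properties of $f$ from \cite{CNS3}. It is concave and homogeneous of degree one, its derivatives $f_i$ are positive, and it vanishes on $\partial\Gamma_r$. Adding a vector with nonnegative entries preserves $\Gamma_r$. A symmetric form with eigenvalues in $\Gamma_r$ restricts on any hyperplane to one with eigenvalues in $\Gamma_{r-1}$.

Let $F$ be the concave function of symmetric matrices defined by $f$. Let $F^{ij}$ be its derivatives at a matrix with eigenvalues $\kappa\in\Gamma_r$, and put $\cF=\sum f_i$ and $H=\sum\kappa_i$. Concavity and homogeneity give
\begin{equation}\label{basic}
\sum f_i\kappa_i=f,\qquad F^{ij}a_{ij}\ge F(a),\qquad \cF\ge1,\qquad H\ge nf
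\end{equation}
for every matrix $a$ with eigenvalues in $\Gamma_r$. Also $|\kappa|\le H$, because $S_2>0$. Write $(\kappa|i)$ for $\kappa$ with the $i$-th entry deleted. Then
\begin{equation}\label{neg}
\kappa_i\le0\quad\Longrightarrow\quad f_i\ge\cF/n,
\end{equation}
because in that case
\[
S_{r-1}(\kappa|i)=S_{r-1}(\kappa)-\kappa_iS_{r-2}(\kappa|i)\ge S_{r-1}(\kappa)=\frac1{n-r+1}\sum_jS_{r-1}(\kappa|j).
\]

The next lemma is a form of Ivochkina's inequality \cite{Iv}; see also Lin and Trudinger \cite{LT}.

\begin{lemma}\label{alg}
Let $\kappa\in\Gamma_r$, fix an index $m$, and put $Q=\sum_{i\ne m}f_i\kappa_i^2$. Then $f_i|\kappa_i|\le f+\sqrt{nf_iQ}$ for every $i$.
\end{lemma}

\begin{proof}
Only $i=m$ needs an argument. Put $\lambda=(\kappa|m)\in\Gamma_{r-1}$, $s_j=S_j(\lambda)$ and $Q'=\sum_{i\ne m}S_{r-1}(\kappa|i)\kappa_i^2$. The identity $\sum_iS_{j-1}(\lambda|i)\lambda_i^2=s_1s_j-(j+1)s_{j+1}$ gives $s_1s_{r-1}-rs_r\ge0$ and
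\[
Q'=\kappa_m(s_1s_{r-1}-rs_r)+s_1s_r-(r+1)s_{r+1}.
\]
Since $\kappa_ms_{r-1}=S_r(\kappa)-s_r$, we obtain
\[
s_{r-1}Q'=S_r(\kappa)(s_1s_{r-1}-rs_r)+rs_r^2-(r+1)s_{r-1}s_{r+1}.
\]
For $r<n$, Newton's inequality reads $(r+1)s_{r-1}s_{r+1}\le r\frac{n-r-1}{n-r}s_r^2$. Hence $s_r^2\le ns_{r-1}Q'$. This also holds for $r=n$, where $s_r=0$. Multiplying by $\big(f/(rS_r(\kappa))\big)^2$ gives $(f/r-f_m\kappa_m)^2\le nf_mQ$.
\end{proof}

Let $\Sigma$ be an admissible solution of \eqref{P}, with position vector $X$, outer unit normal $\nu$, second fundamental form $h$ and support function $\tau=\langle X,\nu\rangle$. We write $D$, $\nabla$ and $\nabla'$ for differentiation on $\R^{n+1}$, $\Sigma$ and $\mathbb S^n$. We have $\tau=\rho^2(\rho^2+|\nabla'\rho|^2)^{-1/2}$. So once $\log\rho$ is bounded, a gradient bound is the same as a positive lower bound for $\tau$.

We compute at a point in an orthonormal basis $e_i$ of principal directions, so that $\nabla_i\nu=\kappa_ie_i$. Put $X_i=\langle X,e_i\rangle$, $L=F^{ij}\nabla_{ij}$ and $q=\sum f_i\kappa_i^2$. For a function $g$ on $\R^{n+1}$,
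\begin{equation}\label{amb}
\nabla^2g=D^2g|_{T\Sigma}-(D_\nu g)\,h,\qquad Lg=\sum f_iD^2g(e_i,e_i)-\Psi D_\nu g .
\end{equation}
The Codazzi equations give $L\nu=\nabla\Psi-q\nu$. It follows that
\begin{equation}\label{tau}
\begin{gathered}
\nabla_i\tau=\kappa_iX_i,\qquad L\tau=\partial_\rho(\rho\Psi)-\tau D_\nu\Psi-q\tau,\\
L\big(|X|^2/2\big)=\cF-\Psi\tau .
\end{gathered}
\end{equation}
For a vector field $Y$ on $\R^{n+1}$ with bounded $C^2$ norm, the product rule gives
\begin{equation}\label{LY}
L\langle Y,\nu\rangle=-q\langle Y,\nu\rangle+O\Big(\cF+\sum f_i|\kappa_i|\Big).
\end{equation}

Two functions on the cone will serve as barriers. The first is $\bar U(\rho x)=\rho/\bar\rho(x)$. It is homogeneous of degree one, and $\bar\Sigma=\{\bar U=1\}$. By (B), near $\Lambda$ its Hessian is nonnegative with kernel spanned by $X$.

The second is $d=\operatorname{dist}(\cdot,\partial\cC)$, which is smooth near $\Lambda$. Under (A) it may be treated as smooth at any point $X\in\cC$ where we minimize an expression increasing in $d$. Indeed, let $Z\in\partial\cC$ be nearest to $X$. Then $Z\ne0$, since $\Omega$ contains no open hemisphere. Near $Z$, write $\partial\cC$ as a graph over its tangent plane, and replace $d$ by the height above this graph. The new function is smooth, is at least $d$, and equals $d$ at $X$. Its Hessian at $X$ is minus the second fundamental form of $\partial\cC$ at $Z$, extended by zero in the normal direction. That form annihilates $Z$ and has nonnegative trace. So at $X$,
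\begin{equation}\label{dist}
\begin{gathered}
|Dd|=1,\qquad\langle Dd,X\rangle=d,\qquad D^2d\,(Dd)=D^2d\,(X)=0,\\
\tr D^2d\le0,\qquad |D^2d|\le C(|X|^2-d^2)^{-1/2}.
\end{gathered}
\end{equation}

\section{A priori estimates}\label{s3}

In this section $\Sigma$ is an admissible solution of \eqref{P} with $\rho\le\bar\rho$, so that $\bar U\le1$ on $\Sigma$. We do not use the inequality $f(\bar\kappa)>\Psi$. The letters $c$ and $C$ denote positive constants under control. Hypothesis (A) is assumed in the first three lemmas.

\begin{lemma}\label{height}
We have $\Sigma\subset\cR$, and $\tau\ge\tau_0$ on $\Lambda$, where $\tau_0>0$ depends only on $\Omega$ and $\bar\Sigma$.
\end{lemma}

\begin{proof}
At an interior minimum of $X_{n+1}$, the normal $\nu$ points straight up because $\tau>0$. Then $\Delta X_{n+1}=-H<0$, which is impossible. Hence $\Sigma\subset\cR$.

Next we use the classical logarithmic barrier (see \cite{Se}). Let $g=\bar U+\chi(d)$ with $\chi(s)=A^{-1}\log(1+ks)$, so that $\chi''=-A\chi'^2$ and $g=1$ on $\Lambda$. Suppose that $\min_\Sigma g<1$. At the minimum point $d<e^A/k$ and $\chi'>k/(Ae^A)$. Thus $d$ and $1/\chi'$ are as small as we wish when $k$ is large in terms of $A$.

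The vector $Dg=D\bar U+\chi'Dd$ is normal to $\Sigma$, and $\langle Dg,X\rangle>0$. So $\nu=Dg/|Dg|=Dd+O(1/\chi')$. By \eqref{dist},
\[
\tr_\Sigma D^2d=\tr D^2d-D^2d(\nu,\nu)\le C\chi'^{-2},\qquad \tau=d+O(1/\chi').
\]
Since $\tau$ is small, the relation $c\le\bar U=\langle\nabla\bar U,X\rangle+\tau D_\nu\bar U$ gives $|\nabla\bar U|\ge c$. Using $\chi'\nabla d=-\nabla\bar U$ and $H>0$, we find
\[
0\le\Delta g\le\tr_\Sigma D^2\bar U+C/\chi'-A|\nabla\bar U|^2\le C-cA,
\]
with $c$ and $C$ independent of $A$. This is false for large $A$. Therefore $0\le1-\bar U\le Cd$ on $\Sigma$, which bounds $\nabla'\rho$ on $\partial\Omega$.
\end{proof}

\begin{lemma}\label{grad}
Suppose that $|D\Psi|\le M$ and $\partial_\rho(\rho\Psi)\le\omega$ on $\cR$, with $\omega\ge0$. Then $\tau\ge c_0-\omega$, where $c_0=c_0(\Omega,\bar\Sigma,M)>0$. If $r=n$, then $\tau\ge c(\Omega,\bar\Sigma)$ for every $\Psi$.
\end{lemma}

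\begin{proof}
Consider a minimum point of $\log(\tau+\omega)+A|X|^2/2$. It suffices to bound $\tau$ from below there. On $\Lambda$ this is Lemma \ref{height}. At an interior point, $\kappa_iX_i=-A(\tau+\omega)X_i$, so $\kappa_i<0$ whenever $X_i\ne0$. By \eqref{tau} and \eqref{neg},
\[
0\le\frac{\omega+M\tau}{\tau+\omega}-A^2\sum f_iX_i^2+A\cF\le\Big(1+M+A-\frac{A^2}n\sum X_i^2\Big)\cF .
\]
For $A$ large this forces $\tau^2=|X|^2-\sum X_i^2\ge\frac12\min_\cR|X|^2$. If $r=n$, use the same function with $\omega=0$ and $A=1$. No $\kappa_i$ is negative, so $\tau=|X|$ at an interior minimum.
\end{proof}

\begin{lemma}\label{sphere}
If $\bar\rho\equiv1$ and $\Psi\equiv a\in(0,1)$, then $\tau\ge a/5$.
\end{lemma}

\begin{proof}
Suppose that $g=|X|^2/2+d/a$ has an interior minimum on $\Sigma$. There $Dg=X+Dd/a=|Dg|\nu$, and \eqref{dist} gives $|Dg|>1/a$ and $D^2d\,(\nu)=0$. Since $H\ge na$, we get $\Delta g\le n-H|Dg|<0$, a contradiction. Hence $0\le1-\rho^2\le2d/a$. On $\Lambda$ this yields $|\nabla'\rho|\le1/a$, and so $\tau\ge a/\sqrt2$ there.

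By Cauchy--Schwarz, $q\ge a^2/\cF$. As $a\tau\le1\le\cF$, \eqref{tau} gives
\[
L\big(\tau-a|X|^2/2\big)=a-q\tau-a\cF+a^2\tau\le-a(\cF-1)(1-a\tau/\cF)\le0 .
\]
The maximum principle now gives $\tau\ge a/\sqrt2-a/2>a/5$.
\end{proof}

We turn to Theorem \ref{bdry}, and allow constants to depend on the data listed there. Let $\eta$ be the inner unit conormal of $\Sigma$ along $\Lambda$. In a ball of fixed size about a point $X_0\in\Lambda$, choose smooth vector fields $Y_1,\dots,Y_{n-1}$ that restrict to an orthonormal frame of $\Lambda$. We take the ball so small that $Y_1,\dots,Y_{n-1},X$ are uniformly independent in it.

\begin{lemma}\label{key}
Let $Y$ be a smooth vector field in this ball. Suppose that $\langle Y,\nu\rangle\le0$ on $\Lambda$, with equality at $X_0$. Then $h(Y,\eta)\le C$ at $X_0$, where $C$ also depends on $\|Y\|_{C^2}$.
\end{lemma}

\begin{proof}
\emph{The test function.} Put
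\[
\Phi=\langle Y,\nu\rangle/\tau,\qquad\Phi_\alpha=\langle Y_\alpha,\nu\rangle/\tau,\qquad V=\Phi+\sum_\alpha\Phi_\alpha^2 .
\]
Apply \eqref{LY} to $Y$ and to $X$. The terms containing $q$ cancel in the quotient, so
\[
L\Phi+\frac2\tau\sum f_i\kappa_iX_i\nabla_i\Phi=O\Big(\cF+\sum f_i|\kappa_i|\Big),
\]
and likewise for each $\Phi_\alpha$. Consequently
\begin{equation}\label{LV}
LV\ge2\sum_{\alpha,i}f_i(\nabla_i\Phi_\alpha)^2-C\cF-C\sum f_i|\kappa_i|\big(1+|\nabla_iV|\big).
\end{equation}

Now $\nabla_i\Phi_\alpha=\kappa_i\langle Z_\alpha,e_i\rangle/\tau+O(1)$, where the vectors $Z_\alpha=Y_\alpha-\Phi_\alpha X$ are tangent to $\Sigma$ and uniformly independent. Let $\zeta\in T\Sigma$ be a unit vector orthogonal to all of them. Then $\sum_\alpha\langle Z_\alpha,e_i\rangle^2\ge c(1-\zeta_i^2)$, and $\zeta_i^2\le\frac12$ for all $i$ except at most one index $m$. So the first term on the right of \eqref{LV} is at least $cQ-C\cF$, with $Q$ as in Lemma \ref{alg}.

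By that lemma and Young's inequality, the last term of \eqref{LV} is at least $-cQ-C\big(\cF+|\nabla V|+\sum f_i(\nabla_iV)^2\big)$, with the same $c$. Thus, for some $K>0$,
\[
LV\ge-K\Big(\cF+|\nabla V|+\sum f_i(\nabla_iV)^2\Big).
\]
The bounded function $W=e^{KV}-1$ therefore satisfies
\begin{equation}\label{LW}
LW\ge-C\cF-K|\nabla W| .
\end{equation}

\emph{The barrier.} On $\Sigma_\delta=\Sigma\cap B_\delta(X_0)$, with $\delta\le t/N$, let
\[
\Theta=1-\bar U+t\big(d+|X-X_0|^2\big)-Nd^2 .
\]
Then $\Theta\ge t|X-X_0|^2$ and $|t-2Nd|\le t$. In particular $|D\Theta|\le C$, independently of $N$. Since $\tau\ge c$, near $X_0$ we have $D^2\bar U\ge3\gamma I$ on $T\Sigma$ for some $\gamma>0$. We also have $|\nabla d|\ge c$ there, because $d=\langle X,\nabla d\rangle+\tau D_\nu d$ is small and $|Dd|=1$. Fix $t$ so small that
\[
D^2\Theta\le-2\gamma I-2N\,\nabla d\otimes\nabla d\quad\text{on }T\Sigma .
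\]
By \eqref{amb} and \eqref{basic}, $L\Theta\le-\gamma\cF-f(\gamma,\dots,\gamma,\gamma+cN)+C$. The value of $f$ here tends to infinity with $N$. So we can fix $N$, and then $\delta$, such that
\begin{equation}\label{LT}
L\Theta\le-\gamma\cF-K|\nabla\Theta|\quad\text{in }\Sigma_\delta .
\end{equation}

\emph{Comparison.} On $\Lambda$ we have $W\le0$, so $W\le A\Theta$ on $\partial\Sigma_\delta$ for large $A$. At an interior maximum of $W-A\Theta$ we would have $\nabla W=A\nabla\Theta$. Then \eqref{LW} and \eqref{LT} would give $L(W-A\Theta)\ge(A\gamma-C)\cF>0$, which is impossible. Hence $W\le A\Theta$ in $\Sigma_\delta$, with equality at $X_0$. At that point
\[
\frac K\tau\Big(h(Y,\eta)+\langle D_\eta Y,\nu\rangle\Big)=\nabla_\eta W\le A\nabla_\eta\Theta\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
The restriction $h'$ of $h$ to $T\Lambda$ has entries
\begin{equation}\label{tan}
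h_{\alpha\beta}=-\langle D_{Y_\alpha}Y_\beta,\nu\rangle,
\end{equation}
so it is bounded. Lemma \ref{key} with $Y=\pm Y_\alpha$ bounds the mixed entries $h_{\alpha\eta}$. Since $H>0$, it remains to bound $h_{\eta\eta}$ from above. We have
\begin{equation}\label{exp}
S_r(h)=S_{r-1}(h')\,h_{\eta\eta}+O(1).
\end{equation}
So it suffices to bound $\mu=\min_\Lambda G(h')/\tau>0$ from below, where $G=H_{r-1}^{1/(r-1)}$ acts on matrices of size $n-1$.

Let the minimum be attained at $X_0$, and let $G^{\alpha\beta}$ be the derivatives of $G$ at $h'(X_0)$. They form a constant positive definite matrix with trace $T\ge1$. The field
\[
Y=T^{-1}\big(G^{\alpha\beta}D_{Y_\alpha}Y_\beta+\mu X\big)
\]
has bounded $C^2$ norm. By \eqref{tan} and the analogue of \eqref{basic} for $G$,
\[
T\langle Y,\nu\rangle=\mu\tau-G^{\alpha\beta}h_{\alpha\beta}\le\mu\tau-G(h')\le0\quad\text{on }\Lambda,
\]
with equality at $X_0$. Lemma \ref{key} and the mixed estimate now give $\langle Y,\eta\rangle h_{\eta\eta}\le C$ at $X_0$.

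Let $\bar\nu$ be the outer normal of $\bar\Sigma$. Formula \eqref{tan} for $\bar\Sigma$, together with its strict convexity, gives $\langle Y,\bar\nu\rangle\le-2c+C\mu$. So either $\mu\ge c/C$ and we are done, or $\langle Y,\bar\nu\rangle\le-c$. Assume the latter. The vector $\bar\nu$ lies in the span of $\nu$ and $\eta$, and $\langle\bar\nu,\eta\rangle\le0$ because $\bar U\le1$ on $\Sigma$. Since $\langle Y,\nu\rangle=0$ at $X_0$, it follows that $\langle Y,\eta\rangle\ge c$ there.

Thus $h(X_0)$ is bounded. As $f\ge\inf_\Sigma\Psi$, its eigenvalues lie in a fixed compact subset of $\Gamma_r$. Therefore $S_{r-1}(h')=\partial S_r/\partial h_{\eta\eta}\ge c$ at $X_0$, and so $\mu\ge c$.
\end{proof}

\begin{theorem}\label{C2}
If $\rho\in C^4(\bar\Omega)$, then $|\kappa|\le C$ on $\Sigma$. Here $C$ depends on the data in Theorem \ref{bdry} and on $\sup_\Sigma|D^2\Psi|$.
\end{theorem}

\begin{proof}
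The concavity of $F$ and Simons' identity $\Delta h=\nabla^2H+Hh^2-|h|^2h$ give
\[
-C(1+H)\le\Delta\Psi\le F^{ij}\Delta h_{ij}=LH+qH-\Psi|h|^2 .
\]
At an interior maximum of $H/\tau$, \eqref{tau} gives $LH\le(H/\tau)L\tau\le CH-qH$. Hence $\Psi H^2/n\le\Psi|h|^2\le C(1+H)$ at that point. A maximum on $\Lambda$ is controlled by Theorem \ref{bdry}. So $H$ is bounded, and $|\kappa|\le H$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

Put $v=-\log\rho$ and $\bar v=-\log\bar\rho$. With $p=\nabla'v$ and $B=(I+p\otimes p)^{-1/2}$, we have
\[
E[v]:=\rho f(\kappa)=(1+|p|^2)^{-1/2}F\big(I+B\,\nabla'^2v\,B\big).
\]
On admissible functions this operator is elliptic and concave in the Hessian, and it does not involve $v$ itself. If two admissible functions have the same gradient at a point, their convex combinations are admissible nearby. So the strong maximum principle and Hopf's lemma apply to their difference at such points.

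We use two results from elliptic theory.
\begin{itemize}
\item[(E)] For a concave, uniformly elliptic equation with smooth data, a $C^2(\bar\Omega)$ bound implies bounds for all derivatives on $\bar\Omega$ (Evans--Krylov and Schauder; see \cite[Chapters 6 and 17]{GT}).
\item[(D)] Consider a continuous family of smooth second order operators, elliptic on the closure of a bounded open set $\mathcal O$ of $C^{4,\alpha}$ functions with fixed boundary values, and without zeros on $\partial\mathcal O$. If the first operator has exactly one zero in $\mathcal O$, with invertible linearization, then the last has a zero in $\mathcal O$ (Li's degree \cite{Li}).
\end{itemize}
By Lemma \ref{height}, Theorem \ref{C2} and (E), admissible solutions with $v\ge\bar v$ are bounded in every $C^k$ as soon as $\tau$ has a positive lower bound.

Fix $0<\lambda<\min E[\bar v]$ so small that $|D(\lambda/\rho)|\le1$ on $\cR$. First consider
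\[
E[v]=(1-s)E[\bar v]+s\lambda\ \text{ in }\Omega,\qquad v=\bar v\ \text{ on }\partial\Omega,\qquad 0\le s\le1 .
\]
By the maximum principle, an admissible solution is unique and satisfies $v\ge\bar v$. The linearization has no term of order zero, so it is invertible. The right side corresponds to a function $\Psi$ with $\partial_\rho(\rho\Psi)=0$, so Lemma \ref{grad} bounds $\tau$ from below. The continuity method, starting from $\bar v$, gives a unique admissible solution at $s=1$. It solves \eqref{P} with right side $\Psi_0=\lambda/\rho$.

Next we join $\Psi_0$ to $\Psi$ by a path $\Psi_t$ along which (B) holds and $\tau$ is bounded below. In cases (i) and (ii), take $\Psi_t=(1-t)\Psi_0+t\Psi$. In case (i), set $\varepsilon_0=\frac12c_0(\Omega,\bar\Sigma,M+1)$; then Lemma \ref{grad} gives $\tau\ge\varepsilon_0$. In case (ii), use the last assertion of that lemma. In case (iii), we have $\Psi<1$. Follow the path of case (i), with $M=0$, up to the constant $a_0=\min(\varepsilon_0,\Psi)$. Then raise the constant from $a_0$ to $\Psi$, using Lemma \ref{sphere}.

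In every case, the admissible solutions of $E[v]=\rho\Psi_t$ with $v\ge\bar v$ and $v=\bar v$ on $\partial\Omega$ satisfy
\begin{equation}\label{O1}
\|v\|_{C^{4,\alpha}}<C,\qquad E[v]>c,
\end{equation}
uniformly in $t$. Since $\bar v$ is a strict subsolution, the strong maximum principle and Hopf's lemma also give
\begin{equation}\label{O2}
v>\bar v\ \text{ in }\Omega,\qquad\partial_{\mathbf n}(v-\bar v)>0\ \text{ on }\partial\Omega,
\end{equation}
where $\mathbf n$ is the inner normal. Let $\mathcal O$ be the open set of admissible $v$ that equal $\bar v$ on $\partial\Omega$ and satisfy \eqref{O1} and \eqref{O2}. Every function in its closure is admissible and at least $\bar v$. So $E[v]-\rho\Psi_t$ has no zero on $\partial\mathcal O$. At $t=0$ it has exactly one zero in $\mathcal O$, with invertible linearization. By (D), it has a zero at the end of the path. \qed

\section{Proof of Theorem \ref{counter}}\label{s5}

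We build a boundary $\Lambda$ that lies in a hyperplane $\Pi$ through the origin, except for a piece very close to the origin. A barrier shows that, near the origin, a solution can leave $\Pi$ only to second order. Being a radial graph, it must then stay close to $\Pi$ far from the origin too. This is incompatible with its curvature.

\emph{The data.} Write $X=(y,z)$ with $y=(y',y_n)\in\R^{n-1}\times\R$ and $z\in\R$, and let $\Pi=\{y_n=0\}$. Since $r\le n-1$, we can fix $\theta\in(0,\frac12]$ so small that
\[
\kappa^*=\big(\tfrac25,\dots,\tfrac25,-4\theta^2\big)\in\Gamma_r .
\]
Choose a smooth convex domain $\mathcal D\subset\R^n$ with
\[
\{|p|\le\theta/2,\ p_n>0\}\subset\mathcal D\subset\{|p|<\theta,\ p_n>0\}.
\]
Let $\cC=\{z>0,\ y/z\in\mathcal D\}$ and $\Omega=\cC\cap\mathbb S^n$. This domain is convex and satisfies (A). For a large even integer $N$, put
\[
w(s)=1+s^2+(4s/\theta)^N,\qquad\bar U=z\,w(|y|/z),\qquad\bar\Sigma=\{\bar U=1\}\cap\bar\cC,
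\]
and let $\Lambda=\partial\bar\Sigma$.

The function $p\mapsto w(|p|)$ is a polynomial with positive definite Hessian. So $\bar\Sigma$ is a smooth, strictly convex radial graph. It is part of a hypersurface of revolution about the $z$-axis. With $s=|y|/z\le1$, we have $|y|=s/w$ on $\bar\Sigma$, and the normal is proportional to $(w'y/|y|,\,w-sw')$. Hence $n-1$ of the principal curvatures equal a number $k$ with
\[
\frac1k=\frac{s\sqrt{w'^2+(w-sw')^2}}{ww'}\le\frac s{w'}+\frac{2s}w\le\frac52 .
\]
The remaining one is positive. So (B) holds, for every $N$, with the constant
\[
\Psi\equiv a:=f\big(\tfrac25,\dots,\tfrac25,0\big)=\tfrac25(1-r/n)^{1/r}.
\]
Put $\epsilon=2^{-N}$. A point of $\Lambda$ either lies in $\Pi$, or has $s\ge\theta/2$ and hence $z=1/w\le\epsilon$. In both cases
\begin{equation}\label{flat}
0\le y_n\le\epsilon\quad\text{on }\Lambda .
\end{equation}

Suppose now that $\rho\in C^2(\Omega)\cap C^0(\bar\Omega)$ solves \eqref{P}. We do not assume that it is admissible or that $\rho\le\bar\rho$. Let $\Sigma$ be its graph, and put
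\[
U(tx)=t/\rho(x),\qquad\cK=\{tX:X\in\Sigma,\ 0\le t\le1\}=\{U\le1\}\cup\{0\}.
\]

\emph{Step 1: $\cK$ is thin.} Fix $A>3a/f(\kappa^*)$, and consider
\[
g=y_n+A\big(|y'|^2-2\theta^2z^2\big)\quad\text{on the compact set }\ \cK_1=\cK\cap\{z\le1/(A\theta)\}.
\]
In $\bar\cC$ we have $|y|\le\theta z$, so $g\le y_n-A\theta^2z^2$. Therefore $g\le0$ where $z=1/(A\theta)$, and $g\le\epsilon$ on $\cK\cap\partial\cC$ by \eqref{flat}. On $\cK_1$ we also have $2A|y'|\le2$ and $1\le|Dg|\le3$.

Suppose that $\max_{\cK_1}g>\epsilon$. The maximum is then attained at a point of $\Sigma\setminus\Lambda$ with $z<1/(A\theta)$. There $Dg=|Dg|\nu$, and the first formula in \eqref{amb} gives $h\ge D^2g/|Dg|$ on $T\Sigma$. Now
\[
D^2g(\xi,\xi)=2A\big(|\xi'|^2-2\theta^2\xi_z^2\big)\ge-4A\theta^2|\xi|^2 .
\]
The tangent vectors with $\xi_z=0$ form a space of dimension $n-1$. They satisfy $|\xi_n|=2A|\langle y',\xi'\rangle|\le2|\xi'|$, so $D^2g(\xi,\xi)\ge\frac25A|\xi|^2$ for them. By the min-max principle, the principal curvatures in decreasing order dominate $A\kappa^*/|Dg|$. Hence $\kappa\in\Gamma_r$ and $f(\kappa)\ge Af(\kappa^*)/3>a$. This contradicts the equation.

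We conclude that $y_n\le\epsilon+Az^2$ on $\cK_1$. Take $N$ so large that $\sqrt\epsilon\le1/(A\theta)$. If $X\in\cK$ has $z\ge\sqrt\epsilon$, then $(\sqrt\epsilon/z)X\in\cK_1$. Applying the bound to this point gives
\begin{equation}\label{thin}
y_n\le\delta z\quad\text{on }\cK\cap\{z\ge\sqrt\epsilon\},\qquad\text{where }\delta=(1+A)\sqrt\epsilon .
\end{equation}

\emph{Step 2: the mean curvature.} Let $X_0=(0,\frac16)\in\Pi$. Fix a closed ball $\mathcal B$ about $X_0$, of radius $b$ independent of $N$, on which $\frac18\le z\le\frac14$ and $|y|\le\theta z/4$. Then $\mathcal B\cap\bar\cC=\mathcal B\cap\{y_n\ge0\}$. The disc $\mathcal B\cap\Pi$ lies in $\partial\cC$, so $U=\bar U\le3z<1$ on it. For large $N$, \eqref{thin} gives $y_n\le\delta$ on $\cK\cap\mathcal B$, and $\delta\to0$ as $N\to\infty$. Let $\mathbf e$ be the unit vector in the $y_n$ direction, and put
\[
\gamma=a/5,\qquad g_\pm=y_n\pm\gamma|X-X_0|^2 .
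\]

Minimize $g_+$ over $\mathcal B\cap\{y_n\ge0,\ U\ge1\}$, a compact set disjoint from $\Pi$. For large $N$ this set contains $X_0+2\delta\mathbf e$, where $g_+<\gamma b^2$. So the minimum point is not on $\partial\mathcal B$. Since $D_{\mathbf e}g_+\ge1$, it lies on $\Sigma\setminus\Lambda$, with $Dg_+=|Dg_+|\nu$. By \eqref{amb}, $h\le2\gamma I$ there. Thus $H<na$ at some point.

Now maximize $g_-$ over $\cK\cap\mathcal B$. The maximum is positive, because $X_0+t\mathbf e\in\cK$ for small $t>0$. So it is not attained on $\Pi$. Nor is it attained on $\partial\mathcal B$, where $g_-\le\delta-\gamma b^2<0$ for large $N$. Since $D_{\mathbf e}g_-\ge\frac12$, the maximum point lies on $\Sigma\setminus\Lambda$, with $Dg_-=|Dg_-|\nu$. By \eqref{amb}, $h\ge-4\gamma I$ there. Thus $H>-na$ at some point.

\emph{Conclusion.} An admissible solution has $H\ge na$ everywhere, by \eqref{basic}. If $r=2$, every solution has $(H/n)^2\ge H_2=a^2$. By connectedness, either $H\ge na$ everywhere or $H\le-na$ everywhere. Step 2 excludes all of these possibilities when $N$ is large. \qed

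\end{document}
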